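\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\A{\mathcal{A}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\sEnd{\underline{\operatorname{End}}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Spec{\operatorname{Spec}}
\def\Pic{\operatorname{Pic}}
\def\gl{\operatorname{gldim}}
\def\pd{\operatorname{pd}}
\def\depth{\operatorname{depth}}
\def\GL{\operatorname{GL}}
\def\PGL{\operatorname{PGL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Finite Free Resolutions Over Non-commutative Rings With Factorial Center}
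\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field. We construct a three-dimensional local unique factorization domain $C$ containing $k$, and module-finite algebras $R_0,\ldots,R_3$ with center $C$ which are Azumaya away from the closed point. Each $R_i$ has finite global dimension, and its finitely generated projective modules are free. The ring $R_0$ is a Cohen--Macaulay maximal order whose global dimension exceeds its Krull dimension, $R_2$ is a domain which is not a maximal order, and $R_3$ is not semiprime. Thus the structure theorem of Stafford and Zhang for local PI rings of finite global dimension fails when locality is weakened to freeness of projectives, even over a factorial center.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A commutative noetherian ring over which every finitely generated module has a finite free resolution is a unique factorization domain \cite{kap}. Much less is known about non-commutative rings with this property. We begin by naming the rings we have in mind.

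\begin{definition}
An {\bf FFR ring} is a left and right noetherian ring of finite global dimension whose finitely generated projective modules are free.
\end{definition}

Every noetherian local ring of finite global dimension is an FFR ring. A semiprime FFR ring is a domain, by an argument of Walker \cite{walker}. Stafford proved that an FFR ring which is Auslander regular and Macaulay is a maximal order in a division ring \cite{stafford}. The difficulty lies in removing the additional hypotheses. Whether a noetherian local ring of finite global dimension must be a domain is a question going back to Ramras \cite{ramras}; see \cite{bhm} and, for global dimension three, \cite{snider}. In the presence of a polynomial identity the local case is understood.

\begin{theorem} \label{theorem.sz} \cite{sz}
Let $R$ be a noetherian local PI ring of finite global dimension. Then
\begin{enumerate}
\item $R$ is a domain,
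\item $R$ is a maximal order, and
\item the global dimension of $R$ equals its Krull dimension.
\end{enumerate}
\end{theorem}

One would like to know whether locality is needed here, or only the freeness of projectives. Some condition on the center is necessary, as the following elementary and presumably known example shows. Let $R=k[t]\oplus k\epsilon$ with $t\epsilon=0$, $\epsilon t=\epsilon$ and $\epsilon^2=0$. Finitely generated projective $R$-modules are free because $R/\epsilon R=k[t]$. Since $t-1$ is regular and $\epsilon R\cong R/(t-1)R$, we have $\gl R\leq 3$. The center of $R$ is the coordinate ring of a nodal curve, and the nilpotent ideal joins its two branches. A normal center excludes examples of this kind, which leads to the following

\begin{question} \label{question.main}
Let $R$ be an FFR ring which is a finite module over its center $C$. Suppose $C$ is a normal local domain and $R$ is Azumaya at every non-maximal prime of $C$. Do the conclusions of Theorem \ref{theorem.sz} hold for $R$?
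\end{question}

We know of no answer to this question in the literature. We show that all three conclusions can fail, and that each can fail while the preceding ones hold (Theorem \ref{theorem.main}):

\begin{theorem}
Over any field $k$, there exist a three-dimensional Cohen--Macaulay local unique factorization domain $C$ and FFR rings $R_0,\ldots,R_3$ as in Question \ref{question.main}, all with center $C$, such that $\depth_C R_i=3-i$ and
\begin{enumerate}
\item $R_0$ and $R_1$ are maximal orders in division rings, and $\gl R_0=4$,
\item $R_2$ is a domain but not a maximal order, and
\item $R_3$ is not semiprime and has no artinian classical quotient ring.
\end{enumerate}
\end{theorem}

Each $R_i$ has exactly two maximal ideals. In particular, we do not settle the question of Ramras.

We now explain the construction. We start from a toric threefold singularity $\Spec B$ and an order $\Lambda$ on it which has finite global dimension and two simple modules at the singular point. Orders of this type were studied by Van den Bergh \cite[Section 8]{nccr}. We choose one whose center is not Gorenstein. Repeatedly replacing a summand of the underlying module by its cosyzygy, as in \cite{huxi}, then lowers the depth while keeping the global dimension finite. This produces algebras $\Gamma_0,\ldots,\Gamma_3$ of depths $3,2,1,0$.

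These algebras have projective modules which are not free, and such modules are detected by their determinants. We remove them by descending to a factorial subring, over which all determinants are trivial (Theorem \ref{theorem.descent}):

\begin{theorem}
Let $B$ be a domain of finite type over $k$, let $\m$ be a maximal ideal, and let $x\in\m$ be a prime element. Put $T=(B\otimes_{k[x]}k[[x]])_{\m}$. Any finite collection of module-finite $B$-algebras which are Azumaya over $B[1/x]$ becomes, after tensoring with $T$, extended from a noetherian local unique factorization domain over which $T$ is faithfully flat.
\end{theorem}

Factorial local rings with prescribed completion were constructed by Ogoma \cite{ogoma} and Heitmann \cite{heitmann}. Our subring is obtained by intersecting $T$ with a ring generated by transcendental power series, and is shown to be noetherian by a flatness criterion. This method is that of Heinzer, Rotthaus and Wiegand \cite{hrw}. The new point is to descend the algebras together with the base. We do this by moving their classifying maps into general position in a homogeneous space, and then applying formal gluing \cite{artin}.

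\subsection{Notation}
Modules are right modules, and $k$ is an arbitrary field. If $N$ is a graded module, $N(s)_j=N_{s+j}$. If $N$ is a $B$-module and $T$ is a $B$-algebra, we write $N_T=N\otimes_BT$. For a module $X$ over a commutative ring, $\sEnd(X)$ denotes $\End(X)$ modulo the maps which factor through a finitely generated free module.

Let $\Gamma$ be a module-finite algebra over a commutative noetherian local ring. Then $\Gamma$ is semilocal, and its global dimension is the largest projective dimension of a simple module \cite[Chapter III]{bass}. The {\bf top} of a $\Gamma$-module $E$ is $E/EJ$, where $J$ is the Jacobson radical. Finitely generated projective $\Gamma$-modules with isomorphic tops are isomorphic. We use these facts freely.

\section{Algebras on a Toric Threefold}

\subsection{Preliminaries}
Grade $P=k[a_0,a_1,b,c]$ by
$$
\deg a_0=\deg a_1=1,\qquad \deg b=-1,\qquad \deg c=-2.
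$$
Let $B=P_0$ and $M_j=P_j$. The ring $B$ is a three-dimensional domain generated by the monomials $a_ib$ and $a_ia_jc$, and each $M_j$ is a finitely generated $B$-module. Let $\m$ be the maximal ideal generated by these monomials, and let $U^{\circ}=\Spec B\setminus\{\m\}$. The module $M_1$ is generated by $a_0,a_1$ and the module $M_{-1}$ by $b,a_0c,a_1c$. Hence $M_1M_{-1}=\m$.

\begin{lemma} \label{lemma.modules}
The modules $M_j$ have the following properties.
\begin{enumerate}
\item On $U^{\circ}$, the module $M_1$ is invertible and $M_j\cong M_1^{\otimes j}$.
\item $H^0_{\m}(M_j)=H^1_{\m}(M_j)=0$ for all $j$, and $H^2_{\m}(M_j)=0$ if and only if $-1\leq j\leq 2$.
\item Multiplication gives an isomorphism $M_{j-i}\cong\Hom_B(M_i,M_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $U^{\circ}$ is covered by the open sets on which one of $a_ib$, $a_i^2c$ is invertible. On such a set $M_j$ is free with basis $a_i^j$. This proves (1).

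The radical of $\m P$ is $(a_0,a_1)\cap(b,c)$. The local cohomology of $P$ with respect to $(a_0,a_1,b,c)$ is concentrated in degree four. By the Mayer--Vietoris sequence,
$$
\underset{j}{\oplus}H^i_{\m}(M_j)\cong H^i_{(a_0,a_1)}(P)\oplus H^i_{(b,c)}(P)\qquad\mbox{for }i\leq 2.
$$
The right side vanishes for $i\leq 1$. For $i=2$, the first summand is nonzero exactly in degrees $\leq -2$, and the second exactly in degrees $\geq 3$. This proves (2).

Both modules in (3) have depth at least two at $\m$, and the map between them is an isomorphism on $U^{\circ}$. It is therefore an isomorphism.
\end{proof}

Put $x=a_0b-a_1^2c\in\m$. This polynomial is irreducible, so $P/xP$ is a domain. Thus $x$ is a prime element of $B$, and $M_j/xM_j$ is torsion-free over $B/xB$. Let
$$
T=(B\otimes_{k[x]}k[[x]])_{\m}.
$$
This is a noetherian local ring, faithfully flat over $B_{\m}$, with maximal ideal $\m T$ and with $T/xT=(B/xB)_{\m}$. In particular, base change from $B_{\m}$ to $T$ preserves depth and dimension.

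\begin{lemma} \label{lemma.order}
The class of $M_1\otimes_BT[1/x]$ has infinite order in $\Pic T[1/x]$.
\end{lemma}

\begin{proof}
Let $j>0$ and $M=(M_j)_T$, and suppose $M[1/x]$ is free. By the Krull intersection theorem it has a generator $u\in M\setminus xM$. Given $v\in M$, write $x^rv=tu$ with $t\in T$ and $r\geq 0$ minimal. If $r>0$, then $t\in xT$ because $M/xM$ is torsion-free over $T/xT$, and we may cancel $x$. Hence $r=0$, and $M$ is cyclic. But $\m M_j\subset(b,c)P$, so $a_0^j$ and $a_1^j$ are linearly independent in $M/\m M$. This is a contradiction.
\end{proof}

\subsection{The algebra $\Lambda$}
Let $\Lambda=\End_B(B\oplus M_1)$. By Lemma \ref{lemma.modules},
$$
\Lambda=\begin{pmatrix}P_0&P_{-1}\\P_1&P_0\end{pmatrix}.
$$
The functor $\Phi(N)=N_0\oplus N_{-1}$, from graded $P$-modules to $\Lambda$-modules, is exact. Let $Q_s=\Phi(P(s))=M_s\oplus M_{s-1}$, so that $\Lambda=Q_0\oplus Q_1$.

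The off-diagonal entries of $\Lambda/\m\Lambda$ form a nilpotent ideal with quotient $k\times k$. Thus $\Lambda_T$ has two simple modules $\Sigma_0$ and $\Sigma_1$, which are the tops of $(Q_0)_T$ and $(Q_1)_T$.

\begin{proposition} \label{prop.lambda}
The algebra $\Lambda_T$ has global dimension $4$.
\end{proposition}

\begin{proof}
Write $k[a]=k[a_0,a_1]=P/(b,c)$.

\medskip
\noindent{\it Step 1: We show $\pd Q_s\leq 1$ for $s\geq 0$.} We may assume $s\geq 2$. The resolution of the ideal $(a_0,a_1)^{s-1}$ gives an exact sequence
$$
0\rightarrow k[a]^{s-1}\rightarrow k[a](1)^{s}\rightarrow k[a](s)
$$
whose cokernel lies in degrees $\leq -2$. After tensoring over $k$ with $k[b,c]$, the cokernel still lies in degrees $\leq -2$, so it is killed by $\Phi$. We obtain an exact sequence
\begin{equation} \label{eqn.euler}
0\rightarrow Q_0^{s-1}\rightarrow Q_1^{s}\rightarrow Q_s\rightarrow 0.
\end{equation}

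\medskip
\noindent{\it Step 2: We show $\gl\Lambda_T\leq 4$.} The Koszul complex on $b,c$ gives an exact sequence
$$
0\rightarrow Q_{s+3}\rightarrow Q_{s+1}\oplus Q_{s+2}\rightarrow Q_s\rightarrow\Phi(k[a](s))\rightarrow 0.
$$
By Step 1, $\pd\Phi(k[a](s))\leq 3$ for $s\geq 0$. Now $\Phi(k[a])=\Sigma_0$, and there is an exact sequence
$$
0\rightarrow\Sigma_0^2\rightarrow\Phi(k[a](1))\rightarrow\Sigma_1\rightarrow 0.
$$
Hence $\pd\Sigma_0\leq 3$ and $\pd\Sigma_1\leq 4$, over $\Lambda$ and therefore over $\Lambda_T$.

\medskip
\noindent{\it Step 3: We show $\gl\Lambda_T\geq 4$.} For $s=2$, the first map in (\ref{eqn.euler}) has entries $\pm a_i$, which lie in the radical of $\Lambda_T$. Thus $E=(Q_2)_T$ satisfies $\Ext^1(E,\Sigma_0)\neq 0$. By Lemma \ref{lemma.modules}(2), there is an $E$-regular sequence $z_1,z_2,z_3$ in $\m T$. The $z_i$ annihilate $\Sigma_0$, so three applications of the long exact sequence give
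$$
\Ext^4(E/(z_1,z_2,z_3)E,\Sigma_0)\neq 0. \qedhere
$$
\end{proof}

\subsection{Cosyzygies}
The first assertion of the next lemma is a special case of a theorem of Hu and Xi \cite{huxi}. A proof of the lemma is given in Section \ref{section.tilting}.

\begin{lemma} \label{lemma.mutation}
Let $0\rightarrow X\rightarrow F\rightarrow X'\rightarrow 0$ be an exact sequence of finitely generated $T$-modules such that $F$ is free and $\Hom(F,T)\rightarrow\Hom(X,T)$ is surjective. Then
$$
\gl\End(T\oplus X')\leq\gl\End(T\oplus X)+1\qquad\mbox{and}\qquad\sEnd(X')\cong\sEnd(X).
$$
\end{lemma}

Let $X_0=M_1$. For $i=0,1,2$, choose a map $f_i:X_i\rightarrow F_i$ to a finitely generated free $B$-module whose components generate $\Hom_B(X_i,B)$, and let $X_{i+1}$ be its cokernel. By Lemma \ref{lemma.modules}(3), we may take
$$
f_0=(b,a_0c,a_1c):M_1\rightarrow B^3.
$$
Put $\Gamma_i=\End_B(B\oplus X_i)$, so that $\Gamma_0=\Lambda$.

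\begin{proposition} \label{prop.chain}
For $0\leq i\leq 3$, the following statements hold.
\begin{enumerate}
\item On $U^{\circ}$, the module $X_i$ is locally free with determinant $M_1^{\otimes(-1)^i}$. In particular, $\Gamma_i$ is Azumaya on $U^{\circ}$.
\item The modules $X_i$ and $\Gamma_i$ have depth $3-i$ at $\m$.
\item The algebra $(\Gamma_i)_T$ has center $T$, exactly two simple modules, and global dimension at most $4+i$.
\end{enumerate}
\end{proposition}

\begin{proof}
At a prime where $X_i$ is free, $f_i$ is a split injection, since its dual is surjective. Thus (1) follows by induction.

We next prove (2). The kernel of $f_i$ is supported at $\m$, so $f_i$ is injective whenever $X_i$ has positive depth. In that case, since $B$ has depth three,
\begin{equation} \label{eqn.shift}
H^j_{\m}(X_{i+1})\cong H^{j+1}_{\m}(X_i)\qquad\mbox{for }j=0,1.
\end{equation}
The module $X_0$ has depth three, so $X_1$ has depth at least two. Factor $f_0$ as
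$$
M_1\xrightarrow{(b,c)}M_0\oplus M_{-1}\xrightarrow{1\oplus(a_0,a_1)}M_0\oplus M_0^2.
$$
Both maps are injective. By the Koszul complexes on $b,c$ and on $a_0,a_1$, their cokernels are $M_{-2}$ and $M_1$; here we use $k[a]_{-2}=0$ and $k[b,c]_1=0$. Hence there is an exact sequence
$$
0\rightarrow M_{-2}\rightarrow X_1\rightarrow M_1\rightarrow 0.
$$
By Lemma \ref{lemma.modules}(2), $H^2_{\m}(M_{-2})$ is nonzero and embeds in $H^2_{\m}(X_1)$. Thus $X_1$ has depth two. By (\ref{eqn.shift}), $X_2$ has depth one and $X_3$ has depth zero.

The module $\Gamma_0=B^2\oplus M_1\oplus M_{-1}$ has depth three. For $i\geq 1$, the module $\Gamma_i$ has $X_i$ as a direct summand, and its depth is at least $\min(2,\depth(B\oplus X_i))=3-i$. This proves (2).

Finally, $(\Gamma_i)_T=\End_T(T\oplus(X_i)_T)$. Its center is $T$ because $T\oplus(X_i)_T$ is a generator. The sequences defining $X_1,X_2,X_3$ satisfy the hypotheses of Lemma \ref{lemma.mutation} after base change to $T$. That lemma and Proposition \ref{prop.lambda} give the bound on the global dimension. The lemma also gives
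$$
\sEnd((X_i)_T)\cong\sEnd((M_1)_T)=T/M_1M_{-1}T=k.
$$
Let $e\in(\Gamma_i)_T$ be the projection onto $T$. The quotient of $(\Gamma_i)_T$ by the ideal generated by $e$ is $\sEnd((X_i)_T)$, so exactly one simple module is killed by $e$. The remaining simple modules correspond to the simple modules of $e(\Gamma_i)_Te=T$, of which there is one.
\end{proof}

\section{Descent to a Factorial Base}

In this section, $B$ is any domain of finite type over $k$, $\m$ is a maximal ideal, $x\in\m$ is a nonzero prime element, and $T=(B\otimes_{k[x]}k[[x]])_{\m}$. As before, $T$ is noetherian and local, $x$ is a non-zero-divisor in $T$, and $T/xT=(B/xB)_{\m}$.

\subsection{A parameter space for Azumaya algebras}
Fix integers $n\geq 1$ and $d>n^2$. For a commutative $k$-algebra $Z$, let $H(Z)$ be the set of decompositions $Z^d=W\oplus W'$ together with a structure of Azumaya $Z$-algebra of rank $n^2$ on $W$. The group $\GL_d$ acts by transport of structure. Note that $h$ and $g\cdot h$ define isomorphic algebras for all $h\in H(Z)$ and $g\in\GL_d(Z)$.

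\begin{lemma} \label{lemma.parameter}
The functor $H$ is represented by $\GL_d/K$, where $K=\PGL_n\times\GL_{d-n^2}$. This is a smooth affine variety, and every character of $K$ extends to $\GL_d$.
\end{lemma}

\begin{proof}
The functor $H$ is an \'etale sheaf. \'Etale locally, $W$ is a matrix algebra and $W'$ is free, so each point of $H$ is \'etale locally conjugate to the point $k^d=M_n(k)\oplus k^{d-n^2}$. The stabilizer of this point is $K$. Hence $H=\GL_d/K$, which is affine because $K$ is reductive \cite{richardson}. Since $\PGL_n$ has no nontrivial characters, the character group of $K$ is generated by the restriction of the determinant of $\GL_d$.
\end{proof}

\subsection{The descent theorem}
We will need the following standard flatness criterion (compare \cite{hrw}).

\begin{lemma} \label{lemma.flat}
Let $C\rightarrow T$ be a map of commutative rings, and let $x\in C$ be a non-zero-divisor in both rings. If $C/xC\cong T/xT$ and $T[1/x]$ is flat over $C[1/x]$, then $T$ is flat over $C$.
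\end{lemma}

\begin{proof}
Call a $C$-module $M$ good if $\Tor^C_i(T,M)=0$ for all $i>0$. If $Mx=0$, then $\Tor_i^C(T,M)=\Tor_i^{C/xC}(T/xT,M)$, so $M$ is good. By extensions and direct limits, every $x$-power torsion module is good. Every $C[1/x]$-module is good by hypothesis. If $M$ has no $x$-torsion, the sequence
$$
0\rightarrow M\rightarrow M[1/x]\rightarrow M[1/x]/M\rightarrow 0
$$
shows that $M$ is good. Every module is an extension of such a module by an $x$-power torsion module.
\end{proof}

\begin{theorem} \label{theorem.descent}
Let $\{\Gamma_i\}$ be a finite collection of module-finite $B$-algebras such that each $\Gamma_i[1/x]$ is Azumaya over $B[1/x]$. Then there exist a local subring $C\subset T$ containing $k[x]$, and module-finite $C$-algebras $A_i$, such that
\begin{enumerate}
\item $C$ is a noetherian unique factorization domain,
\item $T$ is faithfully flat over $C$ and $C/xC=T/xT$, and
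\item $A_i\otimes_CT\cong(\Gamma_i)_T$ as $T$-algebras.
\end{enumerate}
\end{theorem}

\begin{proof}
\noindent{\it Step 1: We construct a factorial ring $S$ and a flat map $\psi:S\rightarrow T[1/x]$.} Let $U=\Spec B[1/x]$. Write each $\Gamma_i[1/x]$ as a proper direct summand of a free module of rank $d_i$. This defines maps $U\rightarrow H_i=\GL_{d_i}/K_i$, with notation as in Lemma \ref{lemma.parameter}. Choose $k$-algebra generators $y_1,\ldots,y_m$ of $B$. Together these data define a map
$$
\phi:U\rightarrow Y=\prod_iH_i\times\mathbb{A}^m.
$$
We have $Y=G/K$, where $G=\prod_i\GL_{d_i}\times\mathbb{G}_a^m$ and $K=\prod_iK_i$. Since $K$ is connected and reductive, there is an exact sequence
$$
\Hom(G,\mathbb{G}_m)\rightarrow\Hom(K,\mathbb{G}_m)\rightarrow\Pic Y\rightarrow\Pic G
$$
\cite[Proposition 6.10]{sansuc}. The first map is surjective by Lemma \ref{lemma.parameter}, and $\Pic G=0$ because $G$ is open in an affine space. Thus $\Pic Y=0$. Since $Y$ is smooth and affine,
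$$
S=k[Y][x,x^{-1}]
$$
is a unique factorization domain.

The field $k((x))$ has infinite transcendence degree over $k(x)$ \cite{ms}. We may therefore choose $\gamma\in G(k[[x]])$, congruent to the identity modulo $x$, whose coordinates are algebraically independent over $k(x)$. Regard $\gamma$ and $\phi$ as $T[1/x]$-valued points of $G$ and $Y$. The point $(\gamma\cdot\phi,x)$ of $Y\times\mathbb{G}_m$ defines a map
$$
\psi:S\rightarrow T[1/x].
$$
We prove in Section \ref{section.flat} that $\psi$ is flat. As $S$ is a domain, $\psi$ is then injective, and we regard $S$ as a subring of $T[1/x]$. This subring contains the elements $y_j+\gamma_j$, where $\gamma_j\in xk[[x]]$ are the $\mathbb{G}_a$-coordinates of $\gamma$.

\medskip
\noindent{\it Step 2: We construct $C$, and prove (1) and (2).} Let $C_0=S\cap T$, and let $C\subset T$ be the localization of $C_0$ at $\m T\cap C_0$. Since $x$ is a unit in $S$, we have $C_0[1/x]=S$ and $xT\cap C_0=xC_0$. Hence $C[1/x]$ is a localization of $S$, and $xT\cap C=xC$.

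The image of $C_0$ in $T/xT=(B/xB)_{\m}$ contains $k$ and the residues of the $y_j$, so it contains $B/xB$. It follows that $C/xC\rightarrow T/xT$ is surjective, and hence bijective.

By Step 1 and Lemma \ref{lemma.flat}, the local map $C\rightarrow T$ is flat. It is therefore faithfully flat, and so $C$ is noetherian. The element $x$ is prime in the domain $C$, and $C[1/x]$ is factorial. By Nagata's criterion, $C$ is factorial.

\medskip
\noindent{\it Step 3: We construct $A_i$, and prove (3).} We drop the index $i$. Let $\A$ be the pullback to $C[1/x]$ of the universal algebra on $H$. The points $\gamma\cdot\phi$ and $\phi$ define isomorphic algebras, so we may fix an isomorphism
$$
\A\otimes_CT\cong\Gamma_T[1/x].
$$
Define $A$ to be the fiber product of $\A\rightarrow\Gamma_T[1/x]$ and $\Gamma_T\rightarrow\Gamma_T[1/x]$. Let $N$ and $D$ be the kernel and cokernel of the second map. These are $x$-power torsion $T$-modules. Since $C/x^rC=T/x^rT$ for all $r$, multiplication gives isomorphisms $N\otimes_CT\cong N$ and $D\otimes_CT\cong D$.

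The map $\A\rightarrow D$ becomes surjective after tensoring with $T$, so it is surjective by faithful flatness. We therefore have an exact sequence of $C$-modules
$$
0\rightarrow N\rightarrow A\rightarrow\A\rightarrow D\rightarrow 0.
$$
Tensor this sequence with $T$ and compare it with
$$
0\rightarrow N\rightarrow\Gamma_T\rightarrow\Gamma_T[1/x]\rightarrow D\rightarrow 0.
$$
By the five lemma, the algebra map $A\otimes_CT\rightarrow\Gamma_T$ is an isomorphism. Finite generation of $A$ over $C$ follows by faithfully flat descent.
\end{proof}

\section{Finite Free Resolutions}

We return to the notation of Section 2. Apply Theorem \ref{theorem.descent} to $\Gamma_0,\ldots,\Gamma_3$, which is possible by Proposition \ref{prop.chain}(1). Let $C$ and $A_0,\ldots,A_3$ be the resulting rings, and let $\n$ be the maximal ideal of $C$. Since $C/xC=T/xT$, we have $\n T=\m T$. Hence $C$ is Cohen--Macaulay of dimension three.

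\subsection{Projective modules}

\begin{lemma} \label{lemma.transfer}
The algebra $A_i$ has center $C$, depth $3-i$ and exactly two simple modules. It is Azumaya at every non-maximal prime of $C$, and $\gl A_i=\gl(\Gamma_i)_T$.
\end{lemma}

\begin{proof}
The center of a module-finite algebra is the kernel of a linear map, so its formation commutes with flat base change. The same holds for local cohomology, and the Azumaya property descends along faithfully flat maps. The assertions on the center, the depth and the Azumaya locus thus follow from Proposition \ref{prop.chain}.

We have $A_i/\n A_i=(\Gamma_i)_T/\m(\Gamma_i)_T$, so $-\otimes_CT$ identifies the simple modules of the two algebras. It preserves their projective dimensions by faithful flatness.
\end{proof}

\begin{proposition} \label{prop.free}
There is an isomorphism of $C$-algebras $A_i\cong M_{s_i}(R_i)$, where $s_i\geq 1$ and $R_i$ is an FFR ring.
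\end{proposition}

\begin{proof}
Write $A=A_i$ and $\Gamma=(\Gamma_i)_T$.

\medskip
\noindent{\it Step 1: We show that the tops of finitely generated projective $A$-modules have proportional classes in $\mathbb{Z}^2$.} Taking tops embeds $K_0(\Gamma)$ in $\mathbb{Z}^2$. If $E$ is a finitely generated projective $\Gamma$-module, then $E[1/x]$ is projective over $T[1/x]$. Taking its determinant defines a homomorphism
$$
\delta:K_0(\Gamma)\rightarrow\Pic T[1/x].
$$
By Proposition \ref{prop.chain}(1), $\delta$ sends the projective module $\Hom_T(T\oplus(X_i)_T,T)$ to the class of $M_1^{\otimes\pm1}$. This class has infinite order by Lemma \ref{lemma.order}. Hence $\ker\delta$ has rank at most one.

Now let $E$ be a finitely generated projective $A$-module. Then $E[1/x]$ is projective over the factorial ring $C[1/x]$, so its determinant is trivial. Thus the class of $E\otimes_CT$ lies in $\ker\delta$. Since $E$ and $E\otimes_CT$ have the same top, the claim follows.

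\medskip
\noindent{\it Step 2: We construct $R_i$.} Among the nonzero finitely generated projective $A$-modules, choose $E_0$ whose top has least length. Let $E$ be another such module. By Step 1, the top of $E$ surjects onto the top of $E_0$. This surjection lifts to a map $E\rightarrow E_0$, which is surjective by Nakayama's lemma and therefore splits. By induction on the length of the top, $E$ is a direct sum of copies of $E_0$.

In particular $A\cong E_0^{s}$ for some $s$, so that $A\cong M_s(R_i)$ with $R_i=\End_A(E_0)$. The Morita equivalence sends $E_0$ to $R_i$, so finitely generated projective right $R_i$-modules are free. Applying $\Hom(-,R_i)$ gives the same statement on the left. Finally, $R_i$ is module-finite over $C$, and it has finite global dimension by Lemma \ref{lemma.transfer} and Proposition \ref{prop.chain}(3).
\end{proof}

\subsection{The main theorem}

\begin{theorem} \label{theorem.main}
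The rings $R_0,\ldots,R_3$ are FFR rings of Krull dimension three. Each is a finite module over its center $C$, is Azumaya at every non-maximal prime of $C$, and has exactly two maximal ideals. We have $\depth_CR_i=3-i$ and $\gl R_i\leq 4+i$. Furthermore,
\begin{enumerate}
\item $R_0$ and $R_1$ are maximal orders in division rings, and $\gl R_0=4$,
\item $R_2$ is a domain but not a maximal order, and
\item $R_3$ is not semiprime and has no artinian classical quotient ring.
\end{enumerate}
\end{theorem}

\begin{proof}
The properties listed in Lemma \ref{lemma.transfer} pass from $M_{s_i}(R_i)$ to $R_i$. Together with Propositions \ref{prop.lambda}, \ref{prop.chain} and \ref{prop.free}, this gives the assertions preceding (1), as well as $\gl R_0=4$.

Let $L$ be the fraction field of $C$. We claim the central simple algebra $\Delta_i=R_i\otimes_CL$ is a division ring. A simple $\Delta_i$-module has the form $M\otimes_CL$ for a finitely generated $R_i$-module $M$. Tensoring a finite free resolution of $M$ with $L$ shows that the length of $\Delta_i$ divides $1$, whence the claim.

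Since $R_i$ is locally free away from $\n$, the kernel of $R_i\rightarrow\Delta_i$ is $H^0_{\n}(R_i)$. Thus $R_0$, $R_1$ and $R_2$ are domains.

An order over a noetherian normal domain is maximal if and only if it is reflexive and maximal at each prime of height one \cite[Theorem 1.5]{ag}. The second condition holds for our orders, since they are Azumaya at these primes. The first holds exactly when the depth at $\n$ is at least two. This proves (1) and (2).

To prove (3), let $I=H^0_{\n}(R_3)$. This is a nonzero ideal of finite length over $C$. Given $a\in I$, the descending chain of $C$-modules $a^rC[a]$, $r\geq 1$, stabilizes. Hence $a^r=a^{2r}f$ for some $r\geq 1$ and $f\in C[a]$, and $e=a^rf$ is an idempotent in $I$. The module $eR_3$ is projective, hence free, and has finite length. It is therefore zero, and $a^r=a^re=0$. So $I$ is a nil ideal of a noetherian ring, and is nilpotent.

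As $R_3/I\subset\Delta_3$ is a domain, $I$ is the prime radical of $R_3$. The element $x$ is regular modulo $I$ but annihilates a nonzero element of $I$. In a noetherian ring with an artinian classical quotient ring, every element which is regular modulo the prime radical is regular \cite{small}. Hence $R_3$ has no such quotient ring.
\end{proof}

\begin{remark}
The ring $C$ has no canonical module, and this cannot be avoided in an example like $R_0$. Indeed, suppose a Cohen--Macaulay local unique factorization domain $C'$ has a canonical module $\omega$. Then $\omega\cong C'$ \cite{murthy}. Let $R$ be a $C'$-order which is maximal Cohen--Macaulay and Azumaya in codimension one. The reduced trace identifies $R$ with $\Hom_{C'}(R,\omega)$, so that
$$
\Ext^i_R(\Sigma,R)\cong\Ext^i_{C'}(\Sigma,\omega)
$$
for every simple module $\Sigma$. If $R$ has finite global dimension, local duality now gives $\gl R=\dim C'$ (compare \cite[Lemma 4.2]{nccr}).
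\end{remark}

\section{Proofs}

Here we supply the two arguments which were postponed.

\subsection{Lemma \ref{lemma.mutation}, the tilting module} \label{section.tilting}
We use the following form of the tilting theorem \cite{miyashita}. Let $\Gamma$ be a noetherian ring and let $W$ be a finitely generated $\Gamma$-module with $\pd W\leq 1$ and $\Ext^1(W,W)=0$. Suppose there is an exact sequence $0\rightarrow\Gamma\rightarrow W^0\rightarrow W^1\rightarrow 0$ in which $W^0$ and $W^1$ are summands of finite sums of copies of $W$. Then $\gl\End(W)\leq\gl\Gamma+1$.

Let $V=T\oplus X$ and $\Gamma=\End_T(V)$. Let $\mathcal{C}$ be the complex $X\rightarrow F\oplus T$, placed in degrees $-1$ and $0$, whose differential is the inclusion into $F$. The complex $\Hom_T(V,\mathcal{C})$ is a projective resolution of
$$
W=W_1\oplus\Hom_T(V,T),\qquad W_1=\Hom_T(V,F)/\Hom_T(V,X).
$$
The functor $\Hom_T(V,-)$ is fully faithful on summands of finite sums of copies of $V$. Therefore $\Ext^j_{\Gamma}(W,W)$ is the group of homotopy classes of maps $\mathcal{C}\rightarrow\mathcal{C}[j]$.

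For $j=1$ this group vanishes, because every map from $X$ to a finitely generated free module extends to $F$. We also have an exact sequence
$$
0\rightarrow\Gamma\rightarrow\Hom_T(V,T\oplus F)\rightarrow W_1\rightarrow 0,
$$
so the tilting theorem applies to $W$.

For $j=0$, passing to cohomology gives a map $\End_{\Gamma}(W)\rightarrow\End_T(X'\oplus T)$. It is surjective because $F\oplus T$ is projective. It is injective because a chain map which induces zero on cohomology sends $F\oplus T$ into $X$, and so is null-homotopic. This proves the inequality of global dimensions.

It remains to compare the stable endomorphism rings. Lift an endomorphism $g$ of $X'$ to an endomorphism $\tilde{g}$ of $F$, and restrict $\tilde{g}$ to $X$. Two lifts differ by a map $F\rightarrow X$, so we obtain a ring homomorphism $\End(X')\rightarrow\sEnd(X)$. It is surjective because every map $X\rightarrow F$ extends to $F$.

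If $g$ factors through a free module, then it lifts to a map $X'\rightarrow F$, and we may choose $\tilde{g}$ to vanish on $X$. Conversely, if $\tilde{g}|_X$ factors through a free module, then it extends to a map $h:F\rightarrow X$. In that case $\tilde{g}-h$ vanishes on $X$, so $g$ factors through $F$. Hence $\sEnd(X')\cong\sEnd(X)$. \qed

\subsection{Theorem \ref{theorem.descent}, $\psi$ is flat} \label{section.flat}
The ring $T[1/x]$ is a localization of $B\otimes_{k[x]}k((x))$. It therefore suffices to show that each arrow in the composition
$$
\Spec\bigl(B\otimes_{k[x]}k((x))\bigr)\xrightarrow{\ \alpha\ }U\times G\xrightarrow{\ \beta\ }U\times Y\xrightarrow{\ x\times 1\ }\mathbb{G}_m\times Y
$$
is flat. Here $\alpha$ is given by the projection to $U$ and by $\gamma$, and $\beta(u,g)=(u,g\cdot\phi(u))$.

The map $\alpha$ is the base change, along $x:U\rightarrow\mathbb{G}_m$, of
$$
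(x,\gamma):\Spec k((x))\rightarrow\mathbb{G}_m\times G.
$$
By the choice of $\gamma$, the image of this map is the generic point of the integral scheme $\mathbb{G}_m\times G$. The map is thus a field extension followed by a localization, and so it is flat.

The map $\beta$ is the base change, along $\phi$, of
$$
Y\times G\rightarrow Y\times Y,\qquad(y,g)\mapsto(y,g\cdot y).
$$
Pull this map back along the faithfully flat map $G\rightarrow Y=G/K$ in the first factor. It becomes $(h,g)\mapsto(h,ghK)$, which is an automorphism of $G\times G$ followed by the flat map $G\times G\rightarrow G\times Y$. Hence $\beta$ is flat.

Finally, $x$ is a nonzero non-unit of the domain $B$, so it is transcendental over $k$ and $B$ is torsion-free over $k[x]$. Thus $x:U\rightarrow\mathbb{G}_m$ is flat, and so is the last arrow. \qed

\end{document}
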